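\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{xmp}{Example}
\newtheorem*{xmps}{Examples}

\newcommand{\D}{\mathrm D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}

\title{Ultrametric confluence by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the deformation and confluence theorems of Le Stum and Quir\'os on affinoid algebras. A twisted Taylor series is the Newton expansion of a power series, and a change of twist only moves the interpolation nodes. It follows that the two rings of operators are equal and that they act on the same modules. Cohomology is compared by one invertible operator. The original statement of the deformation theorem lacks a hypothesis, and we determine the exact one.
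\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A differential equation is a limit of difference equations whose step tends to zero. Over an ultrametric field there is no need to pass to the limit: once the step is smaller than the radius of convergence, each of the two equations determines the other.

Yves Andr\'e and Lucia Di Vizio proved this in \cite{ADV04} for equations with Frobenius structure over the Robba ring. Andrea Pulita treated affinoid domains of the line in \cite{Pul08} and curves in \cite{Pul17}, by making the two equations share a Taylor solution. In \cite{LQ20}, Bernard Le Stum and Adolfo Quir\'os attach a ring $\D_\sigma^{(\eta)}$ of operators of radius $\eta$ to an endomorphism $\sigma$ of an affinoid algebra $A$ over an affinoid base $R$. Their main result, the deformation theorem, says that this ring does not depend on $\sigma$, and confluence is derived from it. Pierre Hou\'edry has extended their method to several variables in \cite{Hou23}.

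We prove the deformation theorem in the following form (theorem \ref{deform}).

\begin{thm*}
Let $\sigma$ and $\tau$ be contractive $R$-endomorphisms of $A$ that have a common twisted coordinate $x$ and move it by at most $\eta$. Assume that $A$ is $\eta$-convergent for $\sigma$. If $\tau\in\D_\sigma^{(\eta)}$, then $A$ is $\eta$-convergent for $\tau$ and
\[
\D_\sigma^{(\eta)}=\D_\tau^{(\eta)}
\]
as normed subalgebras of $\mathrm{End}_R(A)$. If $\tau\notin\D_\sigma^{(\eta)}$, then either $\D_\tau^{(\eta)}$ is not defined or there is no $A$-linear ring isomorphism between the two.
\end{thm*}

The condition on $\tau$ is absent from theorem 6.3 of \cite{LQ20}, which is false without it (see the examples in section \ref{secdef}; our numbers and comments refer to the arXiv version of December 2017). We therefore prove that theorem in every case where it is true. The condition is automatic for $\tau=\Id$, which is the case needed for confluence. It is also automatic on domains of the line, and on any smooth relative curve as soon as both rings are defined.

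We also prove the two confluence theorems, 7.3 (under the same condition) and 7.6, with the standing assumptions of section 7 of \cite{LQ20}. These include the strict inequality $\eta>\|\sigma(x)-x\|$, also assumed in \cite{Hou23}. The wording of theorem 7.6 allows equality. We show that it fails in that case, and give a substitute.

The proof has three steps. The Taylor map is the only algebra morphism that sends $x$ to $x+\xi$ and interpolates the iterates of $\sigma$ (proposition \ref{interp}). Products of operators, on $A$ and on modules at once, are handled by the Leibniz rule for commutators with $x$ and a passage to the limit (proposition \ref{ring}). Finally, the twisted and the usual derivation differ by an invertible operator (theorem \ref{confl}). These steps replace the comultiplication maps, Taylor structures, topological $\D$-modules, Spencer resolution and Ext groups of the original proof. No result of \cite{LQ20} is used.

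Several ingredients are borrowed. The definitions, the explicit formulas and lemmas \ref{order}, \ref{newton} and \ref{ore}, which we reprove, come from \cite{LQ18} and \cite{LQ20}. The use of one Taylor series for both equations is Pulita's idea. The twisted Taylor formula and estimates for $q$-integers over a $p$-adic field are in Di Vizio's work \cite{DV04}. Writing the $q$-derivative as a unit times the derivative is a device that appears, in another setting, in section 12 of \cite{BMS18}.

Let $K$ be a complete, non trivially valued, ultrametric field, $R$ an affinoid $K$-algebra and $A\neq0$ an affinoid $R$-algebra with a submultiplicative Banach norm such that $\|1\|=1$. An \emph{endomorphism} of $A$ is an $R$-algebra endomorphism. As in \cite{LQ20}, the endomorphisms that serve as twists are contractive, and radii are positive numbers with a power in $|K^\times|$. From \cite{BGR84}, sections 3.7 and 6.1, we use that affinoid algebras are noetherian with closed ideals, that their morphisms are continuous, and that linear maps between finite Banach modules are continuous. A finite $A$-module is given the quotient norm of some surjection from $A^r$. We write $(k)_q=1+q+\dots+q^{k-1}$ and $(k)_q!=(1)_q\cdots(k)_q$.

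\section{Twisted calculus}

We fix an element $x\in A$ and a contractive endomorphism $\sigma$.

\subsection{Coordinates}

Put
\[
\rho(\sigma)=\|\sigma(x)-x\|,\qquad u_i=\sigma^i(x)-x,\qquad \xi_\sigma^{(k)}=\prod_{i=0}^{k-1}(\xi-u_i)\in A[\xi].
\]
We write $u=u_1$. Since $u_{i+1}=u_i+\sigma^i(u)$, we have $\|u_i\|\le\rho(\sigma)$ for all $i$.

View $P=A\widehat\otimes_RA$ as an $A$-algebra through the left factor, write $\widetilde z=1\otimes z$, and map $A[\xi]$ to $P$ by $\xi\mapsto\widetilde x-x$. Let $J_i\subset P$ be the ideal generated by all $\widetilde z-\sigma^i(z)$. It is closed, so it is the kernel of the map $P\to A$, $a\widetilde z\mapsto a\sigma^i(z)$. The product $I^{(n)}=J_0\cdots J_{n-1}$ contains $\xi_\sigma^{(n)}$.

One calls $x$ a \emph{$\sigma$-coordinate} if the maps
\begin{equation}\label{coord}
A[\xi]_{\le n}\longrightarrow P/I^{(n+1)}
\end{equation}
are all bijective. An \emph{\'etale coordinate} is an $\Id$-coordinate. We assume from now on that $x$ is a $\sigma$-coordinate. There are then unique continuous $R$-linear maps $\partial_\sigma^{[k]}:A\to A$ such that
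\begin{equation}\label{taylor}
\widetilde z\equiv\sum_{k=0}^n\partial_\sigma^{[k]}(z)\,\xi_\sigma^{(k)}\mod I^{(n+1)}
\end{equation}
for all $z$ and $n$. We set $\partial_\sigma=\partial_\sigma^{[1]}$ and omit the index when $\sigma=\Id$. Reducing \eqref{taylor} modulo $J_1$ gives $\sigma=1+u\partial_\sigma$.

\subsection{Operators of finite order}

An \emph{operator} is a continuous $R$-linear map $\varphi:A\to A$. It has \emph{order at most $n$} if the linear form $\widetilde\varphi:P\to A$, $a\widetilde z\mapsto a\varphi(z)$, vanishes on $I^{(n+1)}$. By \eqref{coord} and \eqref{taylor}, these operators form a free $A$-module with basis $\partial_\sigma^{[0]},\dots,\partial_\sigma^{[n]}$. Their union over $n$ is denoted by $\D_\sigma^{(\infty)}$.

\begin{lem}\label{order}
If $\varphi$ and $\psi$ have order at most $m$ and $n$, then $\varphi\psi$ has order at most $m+n$. In particular, $\D_\sigma^{(\infty)}$ is a ring.
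\end{lem}

\begin{proof}
The form attached to $[\psi,z]_n:=\psi z-\sigma^n(z)\psi$ is $f\mapsto\widetilde\psi\bigl(f\cdot(\widetilde z-\sigma^n(z))\bigr)$. Hence $\psi$ has order at most $n$ if and only if all $[\psi,z]_n$ have order at most $n-1$ (that is, vanish, if $n=0$). Now use induction on $m+n$ and the identity
\[
[\varphi\psi,z]_{m+n}=\varphi[\psi,z]_n+[\varphi,\sigma^n(z)]_m\psi.\qedhere
\]
\end{proof}

In particular $[\partial_\sigma,z]_1$ has order zero, which gives $\partial_\sigma z=\sigma(z)\partial_\sigma+\partial_\sigma(z)$.

\subsection{Newton expansions}

For a finite $A$-module $M$, let $M\{\xi/\eta\}$ be the space of series $\sum s_k\xi^k$ with $s_k\in M$ and $\|s_k\|\eta^k\to0$, with norm $\max\|s_k\|\eta^k$. Such a series can be evaluated at any $v\in A$ with $\|v\|\le\eta$.

\begin{lem}\label{newton}
Let $v_0,v_1,\ldots\in A$ have norm at most $\eta$ and put $N_k=\prod_{i<k}(\xi-v_i)$. Every $f\in M\{\xi/\eta\}$ is uniquely a sum $\sum c_kN_k$ with $c_k\in M$ and $\|c_k\|\eta^k\to0$, and $\|f\|=\max\|c_k\|\eta^k$. Moreover, $N_n$ divides $f$ if and only if $c_0=\dots=c_{n-1}=0$.
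\end{lem}

\begin{proof}
The relation $\xi N_k=N_{k+1}+v_kN_k$ shows by induction that the coefficient of $\xi^j$ in $N_k$ and that of $N_j$ in $\xi^k$ both have norm at most $\eta^{k-j}$. The change of basis is therefore isometric on polynomials and extends to the completions. For the last assertion, expand the cofactor using the sequence $v_n,v_{n+1},\dots$
\end{proof}

The case $n=1$ says that $f(v)=0$ if and only if $\xi-v$ divides $f$.

\subsection{Commutators}

For an operator $\varphi$ and $f\in A[\xi]$, put $\langle\varphi,f\rangle=\widetilde\varphi(f)$. This pairing does not involve $\sigma$. With $\ad(\varphi)=\varphi x-x\varphi$, we have
\[
\langle\varphi,(x+\xi)^k\rangle=\varphi(x^k)\qquad\text{and}\qquad\langle\varphi,\xi^k\rangle=\ad^k(\varphi)(1).
\]
The $\partial_\sigma^{[k]}$ are dual to the $\xi_\sigma^{(k)}$, and $\langle\tau,f\rangle=f(\tau(x)-x)$ for any endomorphism $\tau$. We define
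\[
\|\varphi\|_\eta=\sup_k\|\langle\varphi,\xi^k\rangle\|\,\eta^{-k}\in[0,\infty].
\]
When this is finite, the formula $\langle\varphi,\sum s_k\xi^k\rangle=\sum\langle\varphi,\xi^k\rangle s_k$ defines a map $M\{\xi/\eta\}\to M$ of norm at most $\|\varphi\|_\eta$.

\section{Taylor maps}

In this section, $x$ is a $\sigma$-coordinate and $\eta\ge\rho(\sigma)$.

\begin{dfn}
An $A$-finite $\D_\sigma^{(\infty)}$-module $M$ is \emph{$\eta$-convergent} if $\|\partial_\sigma^{[k]}s\|\eta^k\to0$ for all $s\in M$. Its \emph{Taylor map} is then
\[
\theta_M:M\to M\{\xi/\eta\},\qquad s\mapsto\sum_k(\partial_\sigma^{[k]}s)\,\xi_\sigma^{(k)}.
\]
It is \emph{$\eta\dagger$-convergent} if it is $\eta'$-convergent for all $\eta'<\eta$.
\end{dfn}

When $M=A$, we write $\theta_\sigma$ for the Taylor map.

\begin{prop}\label{interp}
For a map $\theta:A\to A\{\xi/\eta\}$, the following are equivalent:
\begin{enumerate}
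\item $A$ is $\eta$-convergent for $\sigma$ and $\theta=\theta_\sigma$;
\item $\theta$ is a morphism of $R$-algebras, $\theta(x)=x+\xi$, and $\theta(z)(u_i)=\sigma^i(z)$ for all $z\in A$ and $i\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By lemma \ref{newton} and \eqref{coord}, we have isomorphisms of $A$-algebras
\[
A\{\xi/\eta\}/\xi_\sigma^{(n+1)}\simeq A[\xi]/\xi_\sigma^{(n+1)}\simeq P/I^{(n+1)},
\]
under which $\theta$ becomes $z\mapsto\widetilde z$. The ideals $(\xi_\sigma^{(n)})$ have intersection zero, so $\theta$ is a morphism and $\theta(x)=x+\xi$. Taking $n=i$ and reducing modulo $J_i$ gives the value at $u_i$.

Assume (2). Then $\theta$ extends to a morphism $\Theta:P\to A\{\xi/\eta\}$, $a\widetilde z\mapsto a\theta(z)$, which fixes $\xi$. The image of $\widetilde z-\sigma^i(z)$ vanishes at $u_i$, so it is divisible by $\xi-u_i$. Hence
\begin{equation}\label{incl}
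\Theta(I^{(n+1)})\subset\xi_\sigma^{(n+1)}A\{\xi/\eta\}.
\end{equation}
Applying $\Theta$ to \eqref{taylor}, we see that the $\partial_\sigma^{[k]}(z)$ are the Newton coefficients of $\theta(z)$ for the nodes $u_i$. Lemma \ref{newton} now gives (1).
\end{proof}

\begin{rmk}
The proof of \eqref{incl} does not use that $x$ is a coordinate, and \eqref{incl} implies that the maps \eqref{coord} are injective. So if a map $\theta$ as in (2) exists, only their surjectivity has to be checked.
\end{rmk}

\begin{xmp}
Let $R=K$ and let $A=K\{x/r,r_1/x\}$ be the algebra of the annulus $r_1\le|x|\le r$. Let $q,h\in K$ satisfy
\begin{equation}\label{annulus}
|h|\le\eta<r_1,\qquad|q-1|\le\eta/r.
\end{equation}
In $A\{\xi/\eta\}$, the element $x+\xi$ has norm at most $r$ and an inverse of norm at most $1/r_1$. So $x\mapsto x+\xi$ defines a contractive morphism $\theta$. Evaluation at $u=(q-1)x+h$ gives a contractive endomorphism $\sigma$ with $\sigma(x)=qx+h$.

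Morphisms out of $A$ are determined by the image of $x$, because $K[x,1/x]$ is dense. Hence $\theta$ satisfies (2), and $J_i$ is generated by $\xi-u_i$. Iterating $P=A+(\xi-u_i)P$ shows that the maps \eqref{coord} are onto. Thus $x$ is a $\sigma$-coordinate and $A$ is $\eta$-convergent. The case $q=1$, $h=0$ shows that $x$ is also \'etale.
\end{xmp}

\section{Operators of finite radius}

We now assume in addition that $A$ is $\eta$-convergent for $\sigma$.

\begin{dfn}
The set $\D_\sigma^{(\eta)}$ consists of the operators $\varphi=\Phi\circ\theta_\sigma$, where $\Phi$ is a continuous $A$-linear form on $A\{\xi/\eta\}$. The norm of $\varphi$ is that of $\Phi$.
\end{dfn}

Since $\theta_\sigma(x^k)=(x+\xi)^k$, we must have $\Phi=\langle\varphi,-\rangle$. So $\varphi$ is determined by its values on $R[x]$, its norm is $\|\varphi\|_\eta$, and
\begin{equation}\label{desc}
\D_\sigma^{(\eta)}=\bigl\{\varphi:\ \|\varphi\|_\eta<\infty\ \text{ and }\ \varphi(z)=\langle\varphi,\theta_\sigma(z)\rangle\text{ for all }z\in A\bigr\}.
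\end{equation}
By lemma \ref{newton}, these are the pointwise sums $\varphi=\sum z_k\partial_\sigma^{[k]}$ with $\sup\|z_k\|\eta^{-k}$ finite. This supremum is $\|\varphi\|_\eta$, and $z_k=\langle\varphi,\xi_\sigma^{(k)}\rangle$.

If $M$ is an $\eta$-convergent module and $\|\varphi\|_\eta<\infty$, we put
\begin{equation}\label{action}
\varphi_M(s)=\langle\varphi,\theta_M(s)\rangle=\sum_k\langle\varphi,\xi_\sigma^{(k)}\rangle\,\partial_\sigma^{[k]}s.
\end{equation}
For $\varphi\in\D_\sigma^{(\infty)}$, this is the given action.

\begin{prop}\label{ring}
The set $\D_\sigma^{(\eta)}$ is a ring, and \eqref{action} makes every $\eta$-convergent module $M$ a $\D_\sigma^{(\eta)}$-module.
\end{prop}

\begin{proof}
Let $\varphi,\psi\in\D_\sigma^{(\eta)}$ and let $C$ be the norm of $\theta_\sigma$. From $\theta_\sigma(xz)=(x+\xi)\theta_\sigma(z)$ we get $\ad^i(\varphi)(z)=\langle\varphi,\xi^i\theta_\sigma(z)\rangle$, so $\ad^i(\varphi)$ has operator norm at most $C\|\varphi\|_\eta\eta^i$. The Leibniz rule $\ad^k(\varphi\psi)=\sum_i\binom ki\ad^i(\varphi)\ad^{k-i}(\psi)$, evaluated at $1$, then gives
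\begin{equation}\label{leibniz}
\|\varphi\psi\|_\eta\le C\|\varphi\|_\eta\|\psi\|_\eta.
\end{equation}

Let $\varphi_n,\psi_n\in\D_\sigma^{(\infty)}$ be the partial sums of $\varphi,\psi$. Their norms are bounded, and their actions on $M$ converge pointwise to $\varphi_M,\psi_M$. The $\varphi_n$ are equicontinuous on $M$: for generators $e_j$ of $M$, we have $\varphi_n(\sum a_je_j)=\sum\langle\varphi_na_j,\theta_M(e_j)\rangle$, and $\|\varphi_na_j\|_\eta\le C\|\varphi\|_\eta\|a_j\|$ by \eqref{leibniz}. Therefore
\begin{equation}\label{limit}
\langle\varphi_n\psi_n,\theta_M(s)\rangle=\varphi_n(\psi_ns)\longrightarrow\varphi_M(\psi_M(s)).
\end{equation}

Taking $M=A$ and $s=x^k$, we find that $\langle\varphi_n\psi_n,f\rangle\to\langle\varphi\psi,f\rangle$ for all $f\in A[\xi]$. These forms are uniformly bounded by \eqref{leibniz}, so the convergence extends to all $f\in M\{\xi/\eta\}$, for any $M$. Comparing with \eqref{limit} gives $(\varphi\psi)_M=\varphi_M\psi_M$. For $M=A$, this says that $\varphi\psi$ belongs to the set \eqref{desc}.
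\end{proof}

\section{Deformation}\label{secdef}

Let $\sigma$ and $\tau$ be contractive endomorphisms such that $x$ is a coordinate for both. We assume that $\eta\ge\rho(\sigma),\rho(\tau)$ and that $A$ is $\eta$-convergent for $\sigma$.

\begin{thm}[Deformation]\label{deform}
The following are equivalent:
\begin{enumerate}
\item $\tau\in\D_\sigma^{(\eta)}$, that is, $\tau(z)=\theta_\sigma(z)(\tau(x)-x)$ for all $z\in A$;
\item $A$ is $\eta$-convergent for $\tau$, $\theta_\tau=\theta_\sigma$, and $\D_\tau^{(\eta)}=\D_\sigma^{(\eta)}$ as normed algebras of operators;
\item $A$ is $\eta$-convergent for $\tau$ and there is an $A$-linear ring isomorphism $\D_\tau^{(\eta)}\simeq\D_\sigma^{(\eta)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $v_i=\tau^i(x)-x$. Since $\langle\tau^i,f\rangle=f(v_i)$ and $\|v_i\|\le\eta$, formula \eqref{desc} shows that $\tau^i\in\D_\sigma^{(\eta)}$ if and only if $\tau^i(z)=\theta_\sigma(z)(v_i)$ for all $z$.

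Assume (1). As $\D_\sigma^{(\eta)}$ is a ring, it contains every $\tau^i$. Thus $\theta_\sigma$ satisfies the second condition of proposition \ref{interp} for $\tau$, and so it is the Taylor map of $\tau$. The set \eqref{desc} and its norm depend only on $x$ and the Taylor map. This proves (2), and (2) implies (3).

Let $F$ be an isomorphism as in (3). We have $\tau\in\D_\tau^{(\eta)}$ by proposition \ref{interp}, and $F(\tau)z=\tau(z)F(\tau)$ for $z\in A$. Evaluating at $1$ gives $F(\tau)=a\tau$ with $a=F(\tau)(1)$. If $ba=0$, then $F(b\tau)=0$ and so $b=0$. We may therefore cancel $a$ in the identity $a\tau(z)=a\,\theta_\sigma(z)(v_1)$, which expresses that $a\tau\in\D_\sigma^{(\eta)}$. This gives (1).
\end{proof}

Expanding an operator in the other basis gives explicit formulas. For instance, $\langle\partial_\sigma,\xi g\rangle=g(u)$ for $g\in A[\xi]$, so that
\begin{equation}\label{explicit}
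\partial_\sigma=\sum_{k\ge1}\Bigl(\prod_{i=1}^{k-1}\bigl(\sigma(x)-\tau^i(x)\bigr)\Bigr)\partial_\tau^{[k]}.
\end{equation}

\begin{cor}\label{auto}
The conditions of the theorem hold in each of the following cases:
\begin{enumerate}
\item $\tau=\Id$;
\item $A$ is the algebra of an affinoid domain of the line over $R$ with coordinate $x$;
\item $A$ is $\eta$-convergent for $\tau$, and either $x$ is \'etale or $A$ is smooth of relative dimension one over $R$.
\end{enumerate}
\end{cor}

\begin{proof}
The first case is clear. In the second, $\tau$ and $z\mapsto\theta_\sigma(z)(\tau(x)-x)$ are endomorphisms that agree on $x$, so they are equal. In the third, if $x$ is \'etale, two applications of the first case give $\theta_\sigma=\theta_{\Id}=\theta_\tau$.

If $A$ is smooth of relative dimension one, then $J_0/J_0^2$ is an invertible module. The derivation $z\mapsto\theta_\sigma(z)'(0)$ defines a linear form on it that sends $\xi$ to $1$, so $\xi$ is a generator. Then $\xi^n$ generates $J_0^n/J_0^{n+1}$, and $x$ is \'etale by the remark after proposition \ref{interp}, applied to $\Id$ and $\theta_\sigma$.
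\end{proof}

\begin{xmps}
Let $R=K=\mathbb Q((t))$ and $0<|h|\le\eta\le1$. For any endomorphism that sends $x$ to $x+h$, the ideals $J_i$ are pairwise comaximal, since $\xi-ih\in J_i$. The map \eqref{coord} is then $f\mapsto(f(0),f(h),\dots,f(nh))$, so $x$ is a twisted coordinate. Both examples below thus satisfy the hypotheses of proposition 6.1 and theorem 6.3 of \cite{LQ20}.
\begin{enumerate}
\item Let $A=K\{x\}[e]/(e^2-1)$, $\sigma=\Id$ and $\tau:(x,e)\mapsto(x+h,-e)$. Then $A$ is $\eta$-convergent for $\sigma$. It is not for $\tau$, because $\partial_\tau^{[k]}(e)=(-2/h)^ke/k!$ by Newton's forward difference formula.
\item Let $A=K\{x,y\}$, $\sigma:(x,y)\mapsto(x+h,y)$ and $\tau:(x,y)\mapsto(x+h,y+h)$. By proposition \ref{interp}, $A$ is $\eta$-convergent for both, with $\theta_\sigma(z)=z(x+\xi,y)$ and $\theta_\tau(z)=z(x+\xi,y+\xi)$. But $y$ is central in $\D_\sigma^{(\eta)}$ and does not commute with $\tau\in\D_\tau^{(\eta)}$. So there is no $A$-linear ring isomorphism.
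\end{enumerate}
\end{xmps}

\section{Confluence}

We keep the hypotheses of section \ref{secdef}. By the \emph{dagger version} of a statement, we mean that $\eta$-convergence is replaced by $\eta\dagger$-convergence in the hypotheses and in the conclusion, and that $\eta>\rho(\sigma),\rho(\tau)$. Note that the identity in theorem \ref{deform}~(1) does not involve the radius.

\begin{thm}[Confluence]\label{modules}
Under the conditions of theorem \ref{deform}, the categories of $\eta$-convergent $A$-finite modules over $\D_\sigma^{(\infty)}$ and over $\D_\tau^{(\infty)}$ are isomorphic. The isomorphism preserves the underlying $A$-module and the Taylor map. The dagger version also holds.
\end{thm}

\begin{proof}
Let $M$ be $\eta$-convergent for $\sigma$. By proposition \ref{ring}, it is a module over $\D_\sigma^{(\eta)}=\D_\tau^{(\eta)}$, hence over $\D_\tau^{(\infty)}$. The element $\partial_\tau^{[k]}s=\langle\partial_\tau^{[k]},\theta_M(s)\rangle$ is the coefficient of $\xi_\tau^{(k)}$ in $\theta_M(s)$. By lemma \ref{newton}, $M$ is $\eta$-convergent for $\tau$ and has the same Taylor map.

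On both sides, the Taylor map determines the module structure, and morphisms are the $A$-linear maps that commute with it. Exchanging $\sigma$ and $\tau$ therefore gives the inverse functor. The series \eqref{action} does not involve $\eta$, so the dagger version follows by applying this to all $\eta'<\eta$ close to $\eta$.
\end{proof}

From now on, $K$ has characteristic zero and $\tau=\Id$, so $x$ is also \'etale. We assume that $\sigma(x)=qx+h$ with $q,h\in R$, and that $(k)_q\in R^\times$ for all $k\ge1$.

A \emph{$\nabla_\sigma$-module} is a finite $A$-module $M$ with an $R$-linear map $\partial_\sigma:M\to M$ such that $\partial_\sigma(zs)=\partial_\sigma(z)s+\sigma(z)\partial_\sigma(s)$. Its cohomology $H^*_{\partial_\sigma}(M)$ is that of the complex $[\partial_\sigma:M\to M]$. We write $\nabla_\sigma\Mod^{(\eta)}$ for the category of those with $\|\partial_\sigma^ks/(k)_q!\|\eta^k\to0$ for all $s$, and $\nabla_\sigma\Mod^{(\eta\dagger)}$ when this holds for all $\eta'<\eta$. The next two lemmas also apply to $\Id$, with $q=1$.

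\begin{lem}\label{ore}
The operator $\partial_\sigma$ maps $R[x]$ onto itself, and $\partial_\sigma^k=(k)_q!\,\partial_\sigma^{[k]}$. Hence $\nabla_\sigma$-modules are the same as $A$-finite $\D_\sigma^{(\infty)}$-modules, with the same notion of convergence.
\end{lem}

\begin{proof}
The element $\partial_\sigma(x^n)=\sum_{i+j=n-1}x^i(qx+h)^j$ is a polynomial in $x$ with leading term $(n)_qx^{n-1}$. This gives the first assertion. It also shows that $\partial_\sigma^k$ kills $1,\dots,x^{k-1}$ and sends $x^k$ to $(k)_q!$. So $\langle\partial_\sigma^k,\xi_\sigma^{(j)}\rangle$ is $0$ for $j<k$ and $(k)_q!$ for $j=k$, and it is $0$ for $j>k$ by lemma \ref{order}. Thus $\D_\sigma^{(\infty)}$ is free on the powers of $\partial_\sigma$, with the commutation rule $\partial_\sigma z=\sigma(z)\partial_\sigma+\partial_\sigma(z)$.
\end{proof}

\begin{lem}\label{small}
If $\eta>\rho(\sigma)$, then the norm of $1/(k)_q$ in $A$ grows at most polynomially in $k$.
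\end{lem}

\begin{proof}
Since $\theta_\sigma(u)=u+(q-1)\xi$, the coefficient of $\xi^n$ in $\theta_\sigma(u^n)$ is $(q-1)^n$. Its norm is thus $O((\rho(\sigma)/\eta)^n)$, and $q-1$ is topologically nilpotent in $A$. The closed subring $B\subset A$ generated by $q$ and the valuation ring of $K$ is therefore bounded. If $|m|=1$, then $(m)_{q^a}\in m+(q-1)B$ is a unit of $B$ for every $a\ge1$. This settles the case of residue characteristic zero.

In residue characteristic $p$, the element $q^{p^j}-1\in(p,q-1)^{j+1}B$ tends to $0$. So the factors $(p)_{q^{p^j}}$ of $(p^{j+1})_q$, which are units of $A$, tend to the unit $p$, and their inverses are bounded. For $k=p^vm$ with $p\nmid m$, we have
\[
(k)_q=(m)_{q^{p^v}}\prod_{j<v}(p)_{q^{p^j}}.
\]
Hence $\|1/(k)_q\|\le C^{v+1}$ for some constant $C\ge1$, and $v\le\log_pk$.
\end{proof}

\begin{thm}[Confluence for connections]\label{confl}
There is an isomorphism of categories
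\[
\nabla\Mod^{(\eta)}\simeq\nabla_\sigma\Mod^{(\eta)},\qquad\partial_\sigma=\sum_{k\ge1}\frac{u^{k-1}}{k!}\,\partial^k.
\]
If $\eta>\rho(\sigma)$, then the complexes $[\partial:M\to M]$ and $[\partial_\sigma:M\to M]$ are naturally isomorphic. The dagger version also holds: $\nabla\Mod^{(\eta\dagger)}\simeq\nabla_\sigma\Mod^{(\eta\dagger)}$, with isomorphic complexes.
\end{thm}

\begin{proof}
The isomorphisms of categories come from corollary \ref{auto}~(1), theorem \ref{modules} and lemma \ref{ore}. For the complexes, the dagger version reduces to the other one by choosing a radius strictly between $\rho(\sigma)$ and $\eta$. So let $\eta>\rho(\sigma)$. By lemma \ref{small}, the series
\[
U=\sum_{k\ge0}\frac{u^k}{k+1}\,\partial^{[k]}\qquad\text{and}\qquad V=\sum_{k\ge0}\frac{(-1)^ku_1\cdots u_k}{(k+1)_q}\,\partial_\sigma^{[k]}
\]
belong to $\D^{(\eta)}=\D_\sigma^{(\eta)}$. Lemma \ref{ore} gives $\partial_\sigma^{[k]}\partial_\sigma=(k+1)_q\partial_\sigma^{[k+1]}$, and likewise for $\partial$. Formula \eqref{explicit}, in both directions, now reads
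\[
\partial_\sigma=U\partial\qquad\text{and}\qquad\partial=V\partial_\sigma.
\]
So $(UV-1)\partial_\sigma=0$ and $(VU-1)\partial=0$. Both derivations map $R[x]$ onto itself, and an element of $\D^{(\eta)}$ is determined by its values on $R[x]$. Hence $UV=VU=1$. By proposition \ref{ring}, $(\Id_M,U_M)$ is the required isomorphism of complexes.
\end{proof}

A \emph{$\sigma$-module} is a finite $A$-module with a $\sigma$-linear endomorphism $\sigma_M$. Its cohomology $H^*_\sigma(M)$ is that of $[\sigma_M-1:M\to M]$.

\begin{cor}\label{sigma}
Assume that $u\in A^\times$ or $q-1\in R^\times$. The formula
\begin{equation}\label{series}
\sigma_M(s)=\sum_{k\ge0}\frac{((q-1)x+h)^k}{k!}\,\partial^ks
\end{equation}
defines a fully faithful functor from $\nabla\Mod^{(\eta)}$ to $\sigma$-modules. If $\eta>\rho(\sigma)$, then $H^0_\partial(M)=H^0_\sigma(M)$ and there is an exact sequence
\[
0\to H^1_\partial(M)\to H^1_\sigma(M)\to M/uM\to0,
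\]
so the cohomologies agree when $u\in A^\times$. The dagger version also holds.
\end{cor}

\begin{proof}
The series is the action of $\sigma=1+u\partial_\sigma\in\D^{(\eta)}$, which is $\sigma$-linear. By theorem \ref{confl}, everything follows if multiplication by $u$ is injective on $M$.

Suppose that $q-1$ is a unit, and let $N$ be the $u$-power torsion of $M$. It is stable under $\partial$ and killed by some $u^n$. If $n\ge1$ and $s\in N$, then $0=\partial(u^ns)=n(q-1)u^{n-1}s$, so $u^{n-1}$ kills $N$. By descending induction, $N=0$.
\end{proof}

\begin{xmps}\leavevmode
\begin{enumerate}
\item On the annulus, assume \eqref{annulus} and that $q$ is not a root of unity. Corollary \ref{sigma} embeds $\nabla\Mod^{(\eta)}$ in the category of $\sigma$-modules, and also $\nabla\Mod^{(\eta\dagger)}$ if $\eta>\max(|h|,|q-1|r)$. This is the illustration given in the introduction of \cite{LQ20}, where equality is allowed. The strict inequality is needed for \eqref{series} to converge. Indeed, if $K=\mathbb Q((t))$ and $|c|^{-1}=\eta=\|u\|$, then the equation $\partial s=cs$ is $\eta\dagger$-convergent but $\sum(cu)^k/k!$ diverges.
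\item For $\eta=\rho(\sigma)$, the two $\eta\dagger$-categories need not be equivalent at all. Take $K=\mathbb Q((t))$, $A=K\{x\}$, $\sigma(x)=x+h$ and $0<|h|=\eta\le1$. The module $M=A$ with $\partial_\sigma s=-s/h$ lies in $\nabla_\sigma\Mod^{(\eta\dagger)}$ and has endomorphism ring $A$, which is not artinian. The endomorphism ring of a module with connection on the disc is finite dimensional over $K$. In this boundary case, the $\eta$-convergent equivalence of theorem \ref{confl} remains valid.
\end{enumerate}
\end{xmps}

\begin{thebibliography}{BMS18}
\addcontentsline{toc}{section}{References}

\bibitem[ADV04]{ADV04} Y.~Andr\'e and L.~Di Vizio, \emph{$q$-difference equations and $p$-adic local monodromy}, Ast\'erisque 296 (2004), 55--111.

\bibitem[BGR84]{BGR84} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

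\bibitem[DV04]{DV04} L.~Di Vizio, \emph{Introduction to $p$-adic $q$-difference equations (weak Frobenius structure and transfer theorems)}, in Geometric aspects of Dwork theory, de Gruyter, 2004; arXiv:math/0211217.

\bibitem[Hou23]{Hou23} P.~Hou\'edry, \emph{Twisted calculus in several variables}, arXiv:2309.13277.

\bibitem[LQ18]{LQ18} B.~Le Stum and A.~Quir\'os, \emph{Formal confluence of quantum differential operators}, Pacific J. Math. 292 (2018), 427--478.

\bibitem[LQ20]{LQ20} B.~Le Stum and A.~Quir\'os, \emph{Twisted calculus on affinoid algebras}, Pacific J. Math. 304 (2020), 523--560; arXiv:1712.03745.

\bibitem[Pul08]{Pul08} A.~Pulita, \emph{$p$-adic confluence of $q$-difference equations}, Compos. Math. 144 (2008), 867--919.

\bibitem[Pul17]{Pul17} A.~Pulita, \emph{Infinitesimal deformation of $p$-adic differential equations on Berkovich curves}, Math. Ann. 368 (2017), 111--164.

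\end{thebibliography}

\end{document}
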